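\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{hypothesis}{Small-Set Expansion Hypothesis}
\newcommand{\Ex}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\title{Tight Approximation Bounds for Combinatorial Auctions\\ with Bidder Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial auction (CA) with bidder conflicts, the bidders are the vertices of a directed graph of maximum out-degree $\Delta$, and a bidder values his items only if none of his out-neighbors wins anything. Cheung, Henzinger, Hoefer and Starnberger approximated the optimal social welfare within $O(\Delta\log\log\Delta/\log\Delta)$ for fractionally sub-additive valuations. The best known hardness bound is $\Omega(\Delta/\log^2\Delta)$.

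We improve both bounds so that they meet.
(1)~We give an $O(\Delta/\log\Delta)$-approximation algorithm. It runs in polynomial time for every $\Delta$ and handles all sub-additive valuations.
(2)~Under the Small-Set Expansion Hypothesis, this ratio is optimal up to a constant factor, already for weighted independent set in $\Delta$-degenerate graphs. In particular, the ratio $\tilde O(\Delta/\log^2\Delta)$ known for independent set in graphs of maximum degree $\Delta$ does not carry over.

For CA with both bidder and item conflicts, we show that a ratio of $o(\Delta)$ is \NP-hard to achieve, which answers a question of Cheung et al.
\end{abstract}

\section{Introduction}

A combinatorial auction (CA) distributes items among bidders who have values for bundles, with the aim of maximizing social welfare. In many markets the value of a bundle also depends on who else wins. An advertiser, for example, may have no use for a slot on a page that also shows a rival. Cheung, Henzinger, Hoefer and Starnberger~\cite{CHHS15} modelled such negative externalities by a directed conflict graph. Each bidder may name up to $\Delta$ competitors, and there is no limit on how often a bidder is named by others.

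Their main result is an $O(\Delta\log\log\Delta/\log\Delta)$-approximation algorithm. The problem contains maximum independent set in graphs of maximum degree $\Delta$, whose approximability for constant $\Delta$ is now known to be $\Delta/\log^2\Delta$ up to powers of $\log\log\Delta$. One might expect the same answer for auctions. We show that, under a standard hypothesis, the answer is $\Theta(\Delta/\log\Delta)$ instead. We first recall the models of~\cite{CHHS15}.

\subsection{Auctions with Conflicts}

There is a set $B$ of $n$ bidders and a set $I$ of $m$ items. Bidder $i$ has a monotone valuation $v_i:2^I\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. It is \emph{sub-additive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$. This class strictly contains the fractionally sub-additive valuations. A \emph{demand oracle} for $i$ takes item prices $p_k$ and returns a set $S$ maximizing $v_i(S)-\sum_{k\in S}p_k$. An allocation consists of disjoint bundles $S_1,\dots,S_n$. Its social welfare is the sum of the values defined below, and $\OPT$ is the largest possible welfare.

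\step{CA with Bidder Conflicts.}
We are given a loopless directed graph $G=(B,E)$ of out-degree at most $\Delta$, where $2\le\Delta\le n$. Bidder $i$ obtains value $v_i(S_i)$ if $S_j=\emptyset$ for all $(i,j)\in E$, and value $0$ otherwise.

A \emph{sponsored search auction} is the special case $v_i(S)=b_i\max_{k\in S}\alpha_k$, with values per click $b_i$ and click-through rates $\alpha_k$. If $m=n$ and all $\alpha_k=1$, this is the weighted independent set (WIS) problem on $G$. Throughout, a vertex set is independent if it spans no arc in either direction.

\step{CA with Bidder and Item Conflicts.}
There is in addition a directed graph $G_I=(I,E_I)$ of maximum out-degree $\Delta_I$. An item $k\in S_i$ is \emph{useless} if $(i,j)\in E$ and $(k,\ell)\in E_I$ for some bidder $j$ and some $\ell\in S_j$. Bidder $i$ obtains his value for the items of $S_i$ that are not useless.

\subsection{Our Contribution}

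For CA with bidder conflicts, we give a polynomial-time $O(\Delta/\log\Delta)$-approximation algorithm for sub-additive bidders with demand oracles (Theorem~\ref{thm:alg}). This improves the main theorem of~\cite{CHHS15} in both the ratio and the class of valuations. We keep their cone program and round it differently: items are assigned first, and bidder conflicts are then resolved with a single Gaussian threshold. To our knowledge the ratio is new even for WIS in $\Delta$-degenerate graphs, where the previous bound was $O(\Delta\log\log\Delta/\log\Delta)$~\cite{Hal00}.

Most of the work goes into showing that nothing more can be gained. Assuming the Small-Set Expansion Hypothesis (SSEH), it is \NP-hard to approximate WIS in acyclic digraphs of out-degree $\Delta$ within $c\Delta/\log\Delta$, for an absolute constant $c>0$ and every large constant $\Delta$ (Theorem~\ref{thm:hard}). This exceeds the previous hardness bound by a factor of $\log\Delta$, at the price of the assumption. The reduction nests $\Theta(\log\log\Delta)$ layered constructions and loses only a constant factor over all of them together.

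Finally, for bidder and item conflicts, Cheung et al.\ gave an $O(\min\{\Delta,\Delta_I\})$-approximation and asked whether $o(\min\{\Delta,\Delta_I\})$ is possible. It is not, unless $\textsf{P}=\NP$ (Theorem~\ref{thm:items}). Their question about truthful mechanisms with ratio $o(\Delta)$ is not addressed here.

\subsection{Related Work}

Semi-definite programming gives the ratio $O(\Delta\log\log\Delta/\log\Delta)$ for independent set in graphs of maximum degree $\Delta$~\cite{AK98,Hal00,Hal02}. These algorithms, like ours, use the threshold rounding of Karger, Motwani and Sudan~\cite{KMS98}. Bansal~\cite{Ban15} obtained $O(\Delta/\log\Delta)$ from $\mathrm{polylog}(\Delta)$ levels of a hierarchy. Bansal, Gupta and Guruganesh~\cite{BGG15} obtained $\tilde O(\Delta/\log^2\Delta)$ in time $\mathrm{poly}(n)\,2^{O(\Delta)}$, where $\tilde O$ hides powers of $\log\log\Delta$. The last two results concern unweighted graphs in which the total degree is bounded, at least on average. They do not apply to weighted graphs of bounded out-degree.

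On the negative side, Chan~\cite{Cha13} proved hardness $\Omega(\Delta/\log^4\Delta)$. Austrin, Khot and Safra~\cite{AKS11} proved $\Omega(\Delta/\log^2\Delta)$ under the Unique Games Conjecture, and Bhangale and Khot~\cite{BK19} removed the need for that conjecture. SSEH was introduced by Raghavendra and Steurer~\cite{RS10}, who showed that it implies the Unique Games Conjecture. A proof of the latter was recently announced~\cite{Ope26}. We do not use it, and as far as we know SSEH remains open.

Degenerate graphs have been studied recently in connection with fractional coloring. Martinsson~\cite{Mar25} showed that triangle-free $d$-degenerate graphs have fractional chromatic number $O(d/\log d)$, and Dhawan~\cite{Dha26} extended this to locally colorable graphs. Brada\v{c}, Fox, Steiner, Sudakov and Zhang~\cite{BFSSZ26} showed that for $K_r$-free $d$-degenerate graphs the saving over $d$ can be as small as an $(r-2)$-fold iterated logarithm. Their theorem is not about computation, but it suggested the recursion in our reduction.

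We borrow several other ideas. The assignment of items is Feige's guiding-graph rounding~\cite{Fei09}. Conditioning on one endpoint of an edge when analyzing threshold rounding appears in~\cite{ACC06}. Randomly permuted tuples of vertices of an expansion instance are used in~\cite{RS10,RST12}. Lemma~\ref{lem:no} is a form of reverse hypercontractivity~\cite{Bor82,MOS13}, which we prove directly from small-set expansion.

\section{CA with Bidder Conflicts via Threshold Rounding}\label{sec:alg}

\begin{theorem}\label{thm:alg}
For CA with bidder conflicts, sub-additive valuations and demand oracles, there is a randomized $\mathrm{poly}(m,n)$-time algorithm whose expected social welfare is $\Omega(\log\Delta/\Delta)\cdot\OPT$.
\end{theorem}

Section~\ref{sec:prelim} recalls the relaxation and a rounding scheme that ignores conflicts. Sections~\ref{sec:algorithm} to~\ref{sec:analysis} give the algorithm, the intuition behind it and its analysis.

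\subsection{The Relaxation and CA with No Conflicts}\label{sec:prelim}

The following is the cone program of~\cite{CHHS15}, written with $0/1$ vectors in place of $\pm1$ vectors. It has variables $x_{i,S}\ge0$ for $S\ne\emptyset$, numbers $y_i$, and vectors $u_0,u_i\in\mathbb{R}^{n+1}$. Put $L_i:=\sum_S v_i(S)\,x_{i,S}$.
\begin{align*}
\max\ \sum_{i\in B}L_i\quad\text{subject to}\quad
&\sum_{i\in B}\sum_{S\ni k}x_{i,S}\le1 &&\forall k\in I,\tag{CP}\\
&\sum_S x_{i,S}\le y_i=u_0\cdot u_i=\|u_i\|^2 &&\forall i\in B,\\
&u_i\cdot u_j=0 &&\forall (i,j)\in E,\\
&\|u_0\|=1.
\end{align*}
Note that $0\le y_i\le1$. To see that (CP) is a relaxation, take an optimal allocation and empty the bundle of every bidder who has a winning out-neighbor. Welfare does not decrease, and the remaining winners are independent. Set $u_i=u_0$ for them and $u_i=0$ for all others.

The next two lemmas are known. For completeness we prove them in Appendix~\ref{app}. As usual, we ignore the exponentially small errors that come from computing square roots and sampling Gaussians.

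\begin{lemma}[\cite{CHHS15}]\label{lem:solve}
Given demand oracles, a feasible solution of {\rm(CP)} with polynomial support and value at least $(1-1/n)\OPT$ can be found in polynomial time.
\end{lemma}

\begin{lemma}[\cite{Fei09}]\label{lem:feige}
Given such a solution and sub-additive valuations, one can sample sets $T_i\subseteq S_i\subseteq I$ for $i\in B$, in expected polynomial time, such that
\begin{enumerate}
\item[(a)] the $S_i$ are independent, and $\Pr[S_i=S]=x_{i,S}/2$ for $S\neq\emptyset$;
\item[(b)] the $T_i$ are pairwise disjoint, and $\Ex[v_i(T_i)]\ge L_i/4$ for every $i$.
\end{enumerate}
\end{lemma}

\subsection{Algorithm}\label{sec:algorithm}

Let $N(t)$ be the probability that a standard Gaussian is at least $t$. Let $t>0$ be the unique solution of
\begin{equation}\label{eq:t}
N(t)=\frac{t^2}{2\Delta}.
\end{equation}
Since $N(t)\ge e^{-(t+1)^2/2}/\sqrt{2\pi}$, we have $2\Delta\le\sqrt{2\pi}\,t^2e^{(t+1)^2/2}$. Hence $t^2\ge(2-o(1))\ln\Delta$.

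\begin{enumerate}
\item Solve (CP) using Lemma~\ref{lem:solve}.
\item Sample the sets $S_i,T_i$ using Lemma~\ref{lem:feige}.
\item Let $B_0=\{i: 0<y_i\le 1/t^2\}$ and $B_1=\{i:y_i>1/t^2\}$. Choose $b\in\{0,1\}$ uniformly.
\item Draw a standard Gaussian vector $g\in\mathbb{R}^{n+1}$ and independent standard Gaussians $g_i$. For $y_i>0$, put
\[
X_i=\frac{(u_i-y_iu_0)\cdot g}{\sqrt{y_i}}+\sqrt{y_i}\,g_i .
\]
Bidder $i$ \emph{passes} if $i\in B_b$ and $X_i\ge t$.
\item Say that $j$ \emph{blocks} $i$ if $(i,j)\in E$, $j$ passes and $S_j\neq\emptyset$. Give $T_i$ to each bidder $i$ who passes and is not blocked. Give nothing to the others.
\end{enumerate}
The random choices in Steps 3 and 4 are independent of those in Step 2.

\subsection{Intuitions on the Algorithm}

A bidder passes with probability about $t^2/\Delta\approx\log\Delta/\Delta$, so about $t^2$ of his out-neighbors could pass as well. Two effects keep them from blocking him. A neighbor $j$ asks for items with probability at most $y_j$, which is enough in $B_0$. In $B_1$, the Gaussians of adjacent bidders are negatively correlated, and this more than compensates for the larger $y_j$.

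The estimate of~\cite{Hal02} used in~\cite{CHHS15} loses a factor $\sqrt{\log\Delta}$ in the Gaussian tail. To make up for it, the cut-off between the classes has to be of order $\log\log\Delta/\log\Delta$. Comparing two tails directly avoids this loss and allows a cut-off of order $1/\log\Delta$.

\subsection{Analysis}\label{sec:analysis}

\begin{lemma}\label{lem:gauss}
Each $X_i$ is a standard Gaussian. If $(i,j)\in E$ and $i,j$ lie in the same class $B_0$ or $B_1$, then
$y_j\cdot\Pr[X_j\ge t\mid X_i\ge t]\le 1/(2\Delta)$.
\end{lemma}

\begin{proof}
We have $\|u_i-y_iu_0\|^2=y_i(1-y_i)$, so $X_i$ has variance $1$. For $(i,j)\in E$ we have $(u_i-y_iu_0)\cdot(u_j-y_ju_0)=-y_iy_j$. So we can write $X_j=-\rho X_i+\sqrt{1-\rho^2}\,Z$, where $\rho=\sqrt{y_iy_j}$ and $Z$ is a standard Gaussian independent of $X_i$. If $X_i,X_j\ge t$, then $Z\ge(1+\rho)t$. Therefore
\[
\Pr[X_j\ge t\mid X_i\ge t]\le N(t+\rho t)=\frac1{\sqrt{2\pi}}\int_t^\infty e^{-(s+\rho t)^2/2}\,ds\le e^{-\rho t^2}N(t).
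\]
By~\eqref{eq:t}, it remains to show that $a\,e^{-\rho t^2}\le1$ for $a:=y_jt^2$. In $B_0$ this holds because $a\le1$. In $B_1$ we have $y_it^2>1$, so $\rho t^2\ge\sqrt a$, and $a\,e^{-\sqrt a}\le4/e^2<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The output bundles are disjoint. A bidder with a non-empty bundle blocks all his in-neighbors, so every winner obtains his full value.

Fix $i$ with $y_i>0$; the other bidders have $L_i=0$. Bidder $i$ passes with probability $N(t)/2$. Condition on this event, which is independent of Step 2. By monotonicity, the value of $i$ is then at least
\[
v_i(T_i)-v_i(S_i)\sum_{j:(i,j)\in E}\one[S_j\ne\emptyset]\cdot\one[j\text{ passes}].
\]
The sets $S_i$ and $S_j$ and the outcome of Steps 3 and 4 are mutually independent. Only bidders in the class of $i$ can pass. By Lemmas~\ref{lem:feige} and~\ref{lem:gauss}, the conditional expected value of $i$ is at least
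\[
\frac{L_i}4-\frac{L_i}2\sum_{j:(i,j)\in E}\frac{y_j}2\,\Pr[j\text{ passes}\mid i\text{ passes}]
\ \ge\ \frac{L_i}4-\frac{L_i}2\cdot\Delta\cdot\frac1{4\Delta}=\frac{L_i}8 .
\]
The expected welfare is thus at least $\frac{N(t)}{16}\sum_iL_i=\frac{t^2}{32\Delta}\sum_iL_i$. This gives an approximation ratio $\lambda\le(16+o(1))\Delta/\ln\Delta$ in expected polynomial time.

For a worst-case time bound, abort Step 2 after $2\lambda$ times the bound on its expected running time and allocate nothing. This happens with probability at most $1/(2\lambda)$, so it costs at most $\OPT/(2\lambda)$ in expectation.
\end{proof}

\section{A Matching Lower Bound via Small-Set Expansion}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Assume SSEH and fix an integer $\Delta\ge2^{30}$. Given an acyclic digraph of out-degree at most $\Delta$ with vertex weights summing to $1$, it is \NP-hard to distinguish the following cases:
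\begin{itemize}
\item some independent set has weight at least $1/(4800\ln\Delta)$;
\item every independent set has weight at most $2^{30}/\Delta$.
\end{itemize}
\end{theorem}

We make no attempt to optimize the constants. Section~\ref{sec:sse} states the hypothesis, and Sections~\ref{sec:red} and~\ref{sec:int} describe the reduction. Section~\ref{sec:hardanalysis} analyzes it, using an inequality that is proved in Section~\ref{sec:rhc}.

\subsection{Small-Set Expansion in a Nutshell}\label{sec:sse}

Let $H$ be a regular graph on a vertex set $V$. Its random-walk operator $W$ is symmetric and doubly stochastic. Measures, norms and inner products on $V$ refer to the uniform distribution.

\begin{hypothesis}[\cite{RS10,RST12}]
For every $\eta>0$ there is $\delta>0$ such that it is \NP-hard to distinguish the following cases.

\textsc{Yes}: some $A\subseteq V$ of measure $\delta$ has $\langle\one_{V\setminus A},W\one_A\rangle\le\eta\delta$.

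\textsc{No}: every $A\subseteq V$ of measure $\delta$ has $\langle\one_A,W\one_A\rangle\le\eta\delta$.
\end{hypothesis}

We may assume that $\delta|V|$ is an integer and at least $2$. We may also assume $\delta\le2\eta$. Indeed, a random set of measure $\delta$ has $\Ex\langle\one_A,W\one_A\rangle\ge\delta(\delta-1/|V|)$, so otherwise all \textsc{No} instances have bounded size.

\begin{lemma}\label{lem:spread}
In the \textsc{No} case, if $K\ge1$ and $U\subseteq V$ has measure at most $K\delta$, then $\|W\one_U\|^2\le17K^2\eta^{1/3}\delta$.
\end{lemma}

\begin{proof}
Let $\theta=\eta^{1/3}$ and $U'=\{W\one_U>\theta\}$. Both $U$ and $U'$ have measure at most $K\delta/\theta$. Since $\lfloor\delta|V|/2\rfloor\ge\delta|V|/3$, each of them splits into at most $4K/\theta$ parts of measure at most $\delta/2$. Any two parts lie in a common set of measure $\delta$. Hence $\langle\one_{U'},W\one_U\rangle\le16K^2\eta\delta/\theta^2$. Now take expectations in $(W\one_U)^2\le\theta\,W\one_U+\one_{U'}W\one_U$.
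\end{proof}

\subsection{Reduction}\label{sec:red}

\step{Parameters.}
For $j\ge1$ put
\[
\gamma_j=\tfrac16\left(\tfrac56\right)^{j-1},\qquad Q_j=\Delta^{\gamma_j},\qquad r_j=\lceil288/\gamma_j\rceil,\qquad D_j=\lceil\Delta/Q_j\rceil .
\]
Then $Q_1^6=\Delta$ and $Q_{j+1}^6=Q_j^5$. Let $h\ge1$ be the last index with $Q_h\ge32$, and let $p=1/(1200\ln\Delta)$. We claim that
\begin{equation}\label{eq:budget}
\sum_{j=1}^hD_j\le\Delta\qquad\text{and}\qquad\sum_{j=1}^h(r_j+2)\,p\le\frac12 .
\end{equation}
For $j<h$ we have $Q_j=Q_{j+1}^{6/5}\ge2Q_{j+1}$. So $\sum_jD_j\le\sum_j2\Delta/Q_j\le\Delta/8$. Next, $\gamma_h\ge3/\ln\Delta$, so $\sum_j1/\gamma_j\le6/\gamma_h\le2\ln\Delta$. The second bound follows because $r_j+2\le289/\gamma_j$.

We take $\eta$ sufficiently small in terms of $\Delta$, and $\delta\le2\eta$ as given by SSEH. Put
\[
R_1=\lfloor p/\delta\rfloor,\qquad R_2=\lceil p/(\Delta\delta)\rceil,\qquad R=R_1+R_2 .
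\]

\step{Labels and Samplers.}
A \emph{label} is a tuple $z\in V^R$. A \emph{seed} of level $j$ is an $R_1\times r_j$ matrix $F$ with independent uniform entries from $V$. Given $F$, the distribution $\T_j(F)$ on labels is defined as follows.
\begin{enumerate}
\item For each row $i\le R_1$, choose one of its entries uniformly, and let $z_i$ be a random neighbor of that entry in $H$.
\item Choose $z_{R_1+1},\dots,z_R$ uniformly and independently from $V$.
\item Permute the $R$ coordinates uniformly at random.
\end{enumerate}
For a function $f$ on labels, $\T_jf(F)$ denotes its expectation under $\T_j(F)$.

\step{The Graphs.}
We build digraphs $G_0,\dots,G_h$ whose vertices carry labels and weights. The weights form a probability distribution under which the label is uniform on $V^R$. The graph $G_0$ has one vertex for each label, uniform weights and no arcs.

The graph $G_j$ consists of layers $1,\dots,\Delta$, built in this order. Each layer has its own probability distribution, and the weights of $G_j$ are the average of these $\Delta$ distributions. To build layer $\ell$, consider the following random set $C$ of vertices from earlier layers.
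\begin{quote}
Draw one seed $F$ of level $j$. Then make $D_j$ independent trials. In each trial, draw $z\sim\T_j(F)$ and a uniform index $\ell'\in\{1,\dots,\Delta\}$. If $\ell'<\ell$, draw a vertex from the distribution of layer $\ell'$ conditioned on having label $z$, and add it to $C$.
\end{quote}
For every possible outcome $C$, layer $\ell$ contains a copy of $G_{j-1}$, with the same labels and with weights multiplied by the probability of $C$. Every vertex of this copy gets an arc to every vertex of $C$.

By induction the label is uniform in each layer, so the conditioning is well defined. The output of the reduction is $G_h$. It is acyclic, and by~\eqref{eq:budget} its out-degree is at most $\Delta$. If the earlier layers have $s$ vertices, there are at most $(s+1)^{D_j}$ outcomes $C$. As $\Delta$, $h$, $R$ and the $r_j$ are constants, $G_h$ and its rational weights can be computed in polynomial time by enumeration.

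\subsection{Intuitions on the Reduction}\label{sec:int}

An independent set can use a copy of $G_{j-1}$ only if it avoids the corresponding set $C$. In the \textsc{Yes} case we take vertices whose label meets $A$, and these have weight about $p$. All the labels in $C$ come from one seed. So $C$ is avoided with probability about $1-r_jp$, although it may contain up to $D_j\gg1/p$ vertices.

In the \textsc{No} case, no set of labels can correlate with the seeds in this way. Once an independent set has collected enough weight in the early layers, it hits most of the later sets $C$. As a result, level $j$ lowers the bound on its weight from $Q_j^6/\Delta$ to $Q_j^5/\Delta$. This needs seeds of width $r_j=\Theta(\log\Delta/\log Q_j)$. The widths grow geometrically and sum to $O(\log\Delta)$, which is why we can afford $p=\Theta(1/\log\Delta)$.

\subsection{Analysis}\label{sec:hardanalysis}

We need one property of the samplers for each case. In the \textsc{Yes} case, call a label \emph{good} if one of its coordinates lies in $A$.

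\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, a uniform label is good with probability at least $p/2$. If $F$ is a random seed of level $j$, then the probability that at least one of $D_j$ independent samples from $\T_j(F)$ is good is at most $(r_j+2)p$.
\end{lemma}

\begin{proof}
For small $\eta$ we have $\Delta(p\eta+\delta)\le p$. Then $R\delta\ge p-\delta+p/\Delta\ge p$, so a uniform label is good with probability at least $1-e^{-p}\ge p/2$.

The seed has an entry in $A$ with probability at most $r_jR_1\delta\le r_jp$. If it has none, a good sample requires either a step of the walk from $V\setminus A$ into $A$, or one of the $R_2$ fresh coordinates in $A$. Each step starts at a uniform vertex, so it goes from $V\setminus A$ into $A$ with probability at most $\eta\delta$. These events have total probability at most
$D_j(R_1\eta\delta+R_2\delta)\le\Delta(p\eta+p/\Delta+\delta)\le2p$.
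\end{proof}

\begin{lemma}\label{lem:no}
In the \textsc{No} case, for every $j\le h$ and every $f:V^R\to[0,1]$ with mean $\mu>0$,
\[
\Ex_F\left[\frac1{1/\Delta+\T_jf(F)}\right]\le\frac2{\mu^{1+\gamma_j}} .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We treat the two cases in turn.

\step{Analysis of the \textsc{Yes} Case.}
Let $J_0$ be the set of vertices of $G_0$ with a good label. Let $J_j$ consist of the copy of $J_{j-1}$ in each copy of $G_{j-1}$ whose set $C$ contains no vertex with a good label. All vertices of $J_j$ have good labels, so by induction $J_j$ is independent.

By Lemma~\ref{lem:yes}, the weight of $J_j$ is at least $1-(r_j+2)p$ times that of $J_{j-1}$. By~\eqref{eq:budget}, the weight of $J_h$ is at least $\frac12\cdot\frac p2=1/(4800\ln\Delta)$.

\step{Analysis of the \textsc{No} Case.}
We show by induction that every independent set of $G_j$ has weight at most $Q_{j+1}^6/\Delta$. For $j=0$ this bound equals $1$. For $j=h$ it is less than $32^6/\Delta=2^{30}/\Delta$, as required.

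Let $1\le j\le h$, write $Q,D,\gamma$ for $Q_j,D_j,\gamma_j$, and let $J$ be independent in $G_j$. Let $f_\ell(z)$ be the probability that a random vertex of layer $\ell$ lies in $J$, conditioned on having label $z$. Put
\[
a_\ell=\Ex f_\ell,\qquad s_\ell=\frac1\Delta\sum_{\ell'<\ell}f_{\ell'},\qquad\mu_\ell=\Ex s_\ell .
\]
The weight of $J$ is $\frac1\Delta\sum_\ell a_\ell$.

The layers with $\mu_\ell<Q^4/\Delta$ form an initial segment. If $\ell$ is the last of them, they contribute $\mu_\ell+a_\ell/\Delta\le(Q^4+1)/\Delta$ in total.

Now consider a layer with $\mu_\ell\ge Q^4/\Delta$. Given the seed $F$, each trial adds a vertex of $J$ to $C$ with probability $\T_js_\ell(F)$. We use the inequality $(1-x)^D\le1/(1+Dx)$ for $x\in[0,1]$, then $D\le\Delta$, and then Lemma~\ref{lem:no}:
\[
\Pr[C\cap J=\emptyset]=\Ex_F\big[(1-\T_js_\ell(F))^D\big]
\le\frac1D\,\Ex_F\left[\frac1{1/\Delta+\T_js_\ell(F)}\right]\le\frac2{D\mu_\ell^{1+\gamma}} .
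\]
Here $D\mu_\ell\ge Q^3$ and $\mu_\ell^{\gamma}\ge\Delta^{-\gamma}=1/Q$, so the probability is at most $2/Q^2$.

A copy of $G_{j-1}$ whose set $C$ meets $J$ contains no vertex of $J$. In every other copy, $J$ has relative weight at most $Q^6/\Delta$ by induction. Hence $a_\ell\le2Q^4/\Delta$ for these layers. Altogether, the weight of $J$ is at most
\[
\frac{3Q^4+1}\Delta\le\frac{Q^5}\Delta=\frac{Q_{j+1}^6}\Delta .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:no}}\label{sec:rhc}

Fix $j\le h$ and write $\gamma,r,\T$ for $\gamma_j,r_j,\T_j$. In this subsection, the constants in $O(\cdot)$ depend on $\Delta$ but not on $\eta$, $\delta$ or $H$. For a function $g$ on $V$ and a row $a=(a_1,\dots,a_r)\in V^r$, put
\[
Pg(a)=\frac1r\sum_{s=1}^rWg(a_s).
\]
We first treat a single row, and then multiply the resulting bounds over all rows.

\begin{lemma}\label{lem:row}
In the \textsc{No} case there is $\varepsilon=O(\eta^{1/3}\delta)$ with the following property. If $g:V\to[1/\Delta,1]$ has variance at most $1/R_2$, then for a uniform row $a$,
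\[
\Ex_a\left[\frac1{P(g^{1+\gamma})(a)}\right]\le\frac{1+\varepsilon}{(\Ex g)^{1+\gamma}} .
\]
\end{lemma}

\begin{proof}
Rescale $g$ so that $\Ex g=1$. Then $1/\Delta\le g\le\Delta$, and $u:=g-1$ satisfies $\|u\|^2\le\Delta^2/R_2=O(\delta)$. Put
\[
w=g^{1+\gamma}-1,\qquad U=\{g>2\},\qquad\sigma^2=\Ex[u^2\one_{V\setminus U}].
\]
The measure of $U$ is at most $\|u\|^2=O(\delta)$.

The function $x^{1+\gamma}$ is convex, and its second derivative is at least $\gamma/2$ on $(0,2]$. So $w\ge(1+\gamma)u+\frac\gamma4u^2\one_{V\setminus U}$. Also $g^{1+\gamma}\le(1-\gamma)g+\gamma g^2$ by the weighted AM--GM inequality. Taking expectations,
\begin{equation}\label{eq:mean}
\gamma\sigma^2/4\le\Ex w\le\gamma\|u\|^2=O(\delta).
\end{equation}
Next, $|w|\le|g^2-1|=(g+1)|u|$. Thus $\|w\|^2=O(\delta)$, and $|w|\le3|u|$ outside $U$. On $U$ we have $0\le w\le\Delta^2$. Since $W$ is a contraction, Lemma~\ref{lem:spread} gives
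\begin{equation}\label{eq:var}
\|Ww\|^2\le2\|w\one_{V\setminus U}\|^2+2\Delta^4\|W\one_U\|^2\le18\sigma^2+O(\eta^{1/3}\delta).
\end{equation}

Let $X=Pw(a)$, so that $P(g^{1+\gamma})(a)=1+X\in[\Delta^{-2},\Delta^2]$. As $X$ is an average of $r$ independent terms,
\[
\Ex X=\Ex w\qquad\text{and}\qquad\Ex X^2\le(\Ex w)^2+\|Ww\|^2/r .
\]
Every term $1+Ww(a_s)$ is positive. If at most one of them is below $1/2$, then $1+X\ge(r-1)/(2r)\ge1/4$. Each is below $1/2$ with probability at most $4\|w\|^2=O(\delta)$. By independence, $\Pr[1+X<1/4]=O(\delta^2)$.

Using~\eqref{eq:mean}, \eqref{eq:var} and $\delta\le2\eta$, we conclude that
\begin{align*}
\Ex\frac1{1+X}=1-\Ex X+\Ex\frac{X^2}{1+X}
&\le1-\Ex w+4\,\Ex X^2+O(\delta^2)\\
&\le1-\frac{\gamma\sigma^2}4+\frac{72\sigma^2}r+O(\eta^{1/3}\delta).
\end{align*}
Since $r\ge288/\gamma$, the two terms involving $\sigma^2$ have a non-positive sum.
\end{proof}

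\begin{proof}[Proof of Lemma~\ref{lem:no}]
Averaging $f$ over all permutations of the coordinates changes neither $\mu$ nor $\T f$. So we may assume that $f$ is symmetric and omit the final permutation from the sampler. Let $g=\max\{f,1/\Delta\}$. Then $\Ex g\ge\mu$ and $1/\Delta+\T f\ge\T g\ge\T(g^{1+\gamma})$.

Let $g_i(z_1,\dots,z_i)$ be the average of $g$ over its last $R-i$ coordinates. We claim that for $1\le i\le R_1$ and every fixed $z=(z_1,\dots,z_{i-1})$, the function $g_i(z,\cdot)$ has variance at most $1/R_2$.

Indeed, $\psi:=g(z,\cdot)-g_{i-1}(z)$ is a symmetric function of $R-i+1\ge R_2$ independent coordinates, with mean $0$ and norm at most $1$. Its conditional expectations given a single coordinate are orthogonal projections of $\psi$ onto mutually orthogonal subspaces. By symmetry, each has squared norm equal to the variance of $g_i(z,\cdot)$. The claim follows from Bessel's inequality.

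For $0\le i\le R_1$, let
\[
M_i=\Ex\big[g_i(z_1,\dots,z_i)^{1+\gamma}\,\big|\,F\big],
\]
where the $z_k$ are generated by the sampler. This depends only on the first $i$ rows $F_1,\dots,F_i$ of the seed. We have $M_0=(\Ex g)^{1+\gamma}$, and $M_{R_1}\le\T(g^{1+\gamma})(F)$ by Jensen's inequality.

Fix $F_1,\dots,F_{i-1}$, and let $z=(z_1,\dots,z_{i-1})$ be generated from these rows. Put
\[
\beta(z)=g_{i-1}(z)^{1+\gamma},\qquad\xi(z,F_i)=P\big(g_i(z,\cdot)^{1+\gamma}\big)(F_i).
\]
Then $M_{i-1}=\Ex_z\beta$ and $M_i=\Ex_z\xi$. By Cauchy--Schwarz, $M_{i-1}^2\le M_i\cdot\Ex_z[\beta^2/\xi]$. By the claim and Lemma~\ref{lem:row}, $\Ex_{F_i}[1/\xi(z,F_i)]\le(1+\varepsilon)/\beta(z)$ for every $z$. Hence
\[
\Ex_{F_i}\frac1{M_i}\le\frac{\Ex_z\big[\beta^2\,\Ex_{F_i}[1/\xi]\big]}{M_{i-1}^2}\le\frac{1+\varepsilon}{M_{i-1}} .
\]
Iterating gives $\Ex_F[1/M_{R_1}]\le(1+\varepsilon)^{R_1}\mu^{-1-\gamma}$. Since $R_1\le1/\delta$, we have $(1+\varepsilon)^{R_1}\le\exp(O(\eta^{1/3}))$, which is at most $2$ for small $\eta$.
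\end{proof}

\subsection{Discussion}

A graph is $\Delta$-degenerate exactly when it has an acyclic orientation of out-degree at most $\Delta$. WIS is a special case of sponsored search, whose valuations are sub-additive and have easy demand oracles. Theorems~\ref{thm:alg} and~\ref{thm:hard} therefore give the following.

\begin{corollary}
Assume SSEH and $\NP\not\subseteq\textsf{BPP}$. For each of the following problems, the best ratio achievable in randomized polynomial time is $\Theta(\Delta/\log\Delta)$, as a function of the constant $\Delta$:
\begin{itemize}
\item CA with bidder conflicts, sub-additive valuations and demand oracles;
\item sponsored search with bidder conflicts;
\item WIS in $\Delta$-degenerate graphs.
\end{itemize}
\end{corollary}

The hard instances have very uneven weights and unbounded in-degree, so there is no contradiction with~\cite{BGG15}. We do not know whether the Unique Games Conjecture suffices for Theorem~\ref{thm:hard}.

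\section{CA with Bidder and Item Conflicts}\label{sec:items}

With item conflicts, the factor $\log\Delta$ cannot be saved.

\begin{theorem}\label{thm:items}
For every fixed $\Delta\ge8$, it is \NP-hard to approximate CA with bidder and item conflicts within a factor less than $(\Delta+1)/8$. This holds for additive valuations and for instances with $\min\{\Delta,\Delta_I\}=\Delta$.
\end{theorem}

We use a consequence of the 2-to-2 Games Theorem~\cite{KMS17,DKKMS18,KMS18}. For every $\varepsilon>0$, given a graph with vertex weights $w_u$ summing to $1$, it is \NP-hard to distinguish whether the maximum weight of an independent set is at least $1-1/\sqrt2-\varepsilon$ or at most $\varepsilon$. In particular, it is \NP-hard to distinguish weight at least $1/4$ from weight at most $1/\Delta$.

\begin{proof}
Let $H$ be such a graph; we may assume that it has an edge. Take $\Delta+1$ bidders and let $G$ be the complete digraph on them. There is an item $(i,u)$ for each bidder $i$ and each vertex $u$ of $H$. It is worth $w_u$ to $i$ and nothing to the other bidders. The graph $G_I$ has an arc from $(i,u)$ to $(j,u')$ whenever $uu'$ is an edge of $H$. Thus $\Delta_I>\Delta$.

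If $J$ is independent in $H$ and has weight at least $1/4$, give $\{(i,u):u\in J\}$ to each bidder $i$. No item is useless, so the welfare is at least $(\Delta+1)/4$.

Conversely, fix an allocation. Let $U_i$ be the set of vertices $u$ such that bidder $i$ receives $(i,u)$ and this item is not useless. For $i\ne j$, no edge of $H$ joins $U_i$ to $U_j$. Hence the set $M$ of vertices that lie in at least two of the $U_i$ is independent. The welfare is at most $1+\Delta\sum_{u\in M}w_u$. This is at most $2$ if all independent sets have weight at most $1/\Delta$.
\end{proof}

Whether a ratio of $o(\Delta_I)$ is possible remains open.

\appendix
\section{Proofs Omitted in Section~\ref{sec:alg}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
For $y_i\ge0$ and $c_i\in\mathbb{R}_{\ge0}^I$, let $\phi_i(y_i,c_i)$ be the maximum of $L_i$ subject to $x_{i,S}\ge0$, $\sum_Sx_{i,S}\le y_i$, and $\sum_{S\ni k}x_{i,S}\le c_{ik}$ for all $k$. By duality,
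\[
\phi_i(y_i,c_i)=\min\Big\{qy_i+\sum_kp_kc_{ik}\ :\ q\ge0,\ p\ge0,\ \ q+\sum_{k\in S}p_k\ge v_i(S)\ \ \forall S\Big\}.
\]
So $\phi_i$ is concave. The dual variables can be taken to be at most $v_i(I)\le\OPT$, which bounds the Lipschitz constant of $\phi_i$. The demand oracle separates the dual constraints. The ellipsoid method~\cite{GLS88} therefore computes in polynomial time the value of $\phi_i$, a supergradient, and an optimal primal solution with polynomial support.

The program (CP) maximizes $\sum_i\phi_i(y_i,c_i)$ subject to $c\ge0$, $\sum_ic_{ik}\le1$, and the Gram matrix of $u_0,\dots,u_n$ being positive semi-definite with the prescribed entries. The free coordinates are the $c_{ik}$, the $y_i$, and the products $u_i\cdot u_j$ of non-adjacent bidders. In these coordinates the feasible set is a bounded convex body of polynomial dimension with a separation oracle. It contains a ball of inverse polynomial radius around the point with $c_{ik}=y_i=1/(2n)$ and all these products zero. A second application of the ellipsoid method finds a feasible point whose value is within $\OPT/n$ of the maximum.
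\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:feige}]
This is Feige's construction, with probabilities halved to keep it local. Take the infinite $n$-regular tree with its edges colored by the bidders, so that every node meets exactly one edge of each color. Independently, give each edge of color $i$ a bundle, equal to $S\neq\emptyset$ with probability $x_{i,S}/2$ and empty otherwise. Give each node an independent uniform mark in $[0,1]$.

Fix an item $k$ and consider the forest of edges whose bundle contains $k$. We have $\sum_i\sum_{S\ni k}x_{i,S}/2\le1/2$. So the component of a given node contains in expectation at most $2^{-d}$ nodes at distance $d$, and its expected size is at most $2$. Orient each component away from its node of smallest mark. Then at most one edge of this forest points to any node.

For a node $o$, let $S_i(o)$ be the bundle on its edge of color $i$. Let $T_i(o)$ consist of those $k\in S_i(o)$ for which this edge points to $o$ in the forest of $k$. We output these sets for one fixed node $o$. Property (a) holds, and the sets $T_i(o)$ are disjoint.

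Let $o'$ be the neighbor of $o$ along color $i$. Then $T_i(o)\cup T_i(o')=S_i(o)$. A color-preserving automorphism of the tree exchanges $o$ and $o'$, so $T_i(o)$ and $T_i(o')$ have the same distribution. By sub-additivity,
\[
2\,\Ex[v_i(T_i(o))]\ge\Ex[v_i(S_i(o))]=L_i/2 .
\]
To compute the output, it suffices to explore the component of $o$ in each of the $m$ forests, sampling the bundles and the relative order of the marks as they are needed. This visits at most $2m$ nodes in expectation.
\end{proof}

\end{document}
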